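\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On chains, products and the information inequalities for quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all linear inequalities for the mutual informations of $n$ quantum
channels acting in parallel on a correlated input, and for the losses of
coherent information under further processing of their outputs. For every $n$
the attainable values fill an explicit polyhedral cone, and every false
inequality already fails for qubits. We also determine the attainable entropies
along a chain of channels, which proves the quantum Markov monogamy conjecture.
\end{abstract}

Let $\rho$ be a state, $\Phi$ a channel and $H(\rho,\Phi)$ their entropy
exchange. We are concerned with the coherent and the mutual information,
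\begin{equation*}
I_c(\rho,\Phi)=H(\Phi[\rho])-H(\rho,\Phi),\qquad
I(\rho,\Phi)=H(\rho)+I_c(\rho,\Phi).
\end{equation*}
Input and output spaces may differ, and are finite-dimensional until the closing
remarks. Two basic facts are the data processing inequality \cite{SN} and
subadditivity \cite{AC},
\begin{equation*}
I_c(\rho,\Psi\Phi)\leq I_c(\rho,\Phi),\qquad
I(\rho_{12},\Phi_1\otimes\Phi_2)\leq I(\rho_1,\Phi_1)+I(\rho_2,\Phi_2).
\end{equation*}
Holevo \cite{H} derived both, for arbitrary input and output spaces, from a
purification of the pair $(\rho,\Phi)$. Further inequalities are known. The
coherent information of degradable channels is subadditive \cite{DS}. So is the
sum of conditional entropies that expresses the loss in data processing
\cite{TGW}. The quantum Shearer inequalities \cite{CL,BSW} give fractional
versions of subadditivity. For chains, Capela, C\'eleri, Chaves and Modi
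\cite{CCCM} conjectured a family of Markov monogamy inequalities and proved them
for up to eight states; the general case is listed as open in \cite{C}. Each of
these works supplies particular inequalities. The purpose of this note is to
give the complete lists, for any number of channels.

To state the main result, let $\rho$ be a state of systems $A_1,\dots,A_n$, and
let $\Phi_i:A_i\to B_i$ and $\Psi_i:B_i\to Q_i$ be channels. For
$S\subseteq[n]=\{1,\dots,n\}$ denote by $\rho_S$ the partial state and by
$\Phi_S,\Psi_S$ the tensor products over $S$. Put
\begin{equation*}
I(S)=I(\rho_S,\Phi_S),\quad J(S)=I_c(\rho_S,\Phi_S),\quad
\Delta(S)=J(S)-I_c(\rho_S,\Psi_S\Phi_S),
\end{equation*}
all three being zero for $S=\emptyset$. Let $\mathcal K_n$ be the polyhedral
cone of set functions that can be written as
\begin{equation}\label{cone}
f(S)=\sum_{i\in S}g_i(S),\qquad
0\leq g_i(S')\leq g_i(S)\quad\text{whenever } i\in S\subseteq S'.
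\end{equation}
In cooperative game theory such a family $g_i$ is called a population monotonic,
or cross-monotonic, allocation of the cost $f$; see \cite{S,NR,IMM}.

\begin{theorem}\label{main}
For a real function $f$ on the subsets of $[n]$ the following are equivalent:

{\rm(a)} $f\in\mathcal K_n$;

{\rm(b)} $f=I$ for some state $\rho$ and channels $\Phi_i$;

{\rm(c)} $f=\Delta$ for some state $\rho$ and channels $\Phi_i,\Psi_i$;

{\rm(d)} $f=J$ for some state $\rho$ and degradable channels $\Phi_i$.
\end{theorem}

No closure is taken here, so there are no additional nonlinear constraints
either. The two inequalities recalled above say that $\Delta\geq0$ and that $I$
is subadditive, and both follow at once from \eqref{cone}. The theorem gives
more, for instance
\begin{equation}\label{four}
I(123)+I(234)\leq I(12)+I(23)+I(34).
\end{equation}
We shall see that \eqref{four} does not follow from the Shearer inequalities,
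and that $I$ is neither monotone nor submodular. After recalling the
purification we treat chains, which are the easier case, and then prove
Theorem~\ref{main}.

Kraus operators $K_\alpha$ of a channel $\Phi$ define an isometry
$V|x\rangle=\sum_\alpha K_\alpha|x\rangle\otimes|\alpha\rangle$ from the input
space into the product of the output space and an environment $E$. Applying $V$
to a purification of $\rho$ with reference system $R$ gives the pure state of
\cite{H}. Its partial states on $R$, on the output and on $E$ have entropies
$H(\rho)$, $H(\Phi[\rho])$ and $H(\rho,\Phi)$. The last of these states is the
matrix $[\mathrm{Tr}\,K_\alpha\rho K_\beta^*]$. Compositions and tensor products
of channels correspond to compositions and tensor products of the isometries,
with one environment for each channel. An isometry applied to one system changes
neither the state of the others nor the entropy of a group containing that
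system. We can therefore read all the entropies we need from a single pure
state. We shall use strong subadditivity \cite{LR} in its two forms
\begin{equation}\label{ssa}
H(X|YZ)\leq H(X|Y),\qquad H(X|Y)+H(X|Z)\geq0,
\end{equation}
where $H(X|Y)=H(XY)-H(Y)$.

\medskip
Let us begin with data processing along a chain
$\rho_k=\Lambda_k[\rho_{k-1}]$, $k=1,\dots,m$. For $0\leq j\leq k\leq m$ put
\begin{equation*}
I_{jk}=I(\rho_j,\Lambda_k\cdots\Lambda_{j+1}),\qquad
J_{jk}=I_c(\rho_j,\Lambda_k\cdots\Lambda_{j+1}).
\end{equation*}
The empty product is the identity channel, so $I_{jj}=2H(\rho_j)$ and
$J_{jk}=I_{jk}-\frac12I_{jj}$. Thus the array $(I_{jk})$ determines the
entropies of all the states and the entropy exchanges of all the segments. With
the convention $I_{-1,k}=I_{j,m+1}=0$ define
\begin{equation*}
w_{pq}=I_{p,q-1}-I_{p-1,q-1}-I_{pq}+I_{p-1,q},\qquad 0\leq p<q\leq m+1.
\end{equation*}
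This change of variables is invertible, because telescoping gives
\begin{equation}\label{inv}
I_{jk}=\sum_{p\leq j}\sum_{q>k}w_{pq}.
\end{equation}
It is the decomposition of a circular metric into splits \cite{CF}, which was
used for entropies of intervals in \cite{CLMS}.

\begin{theorem}\label{chain}
{\rm(i)} A real array $(I_{jk})_{0\leq j\leq k\leq m}$ comes from a chain of
channels if and only if all $w_{pq}\geq0$.

{\rm(ii)} A real array $(J_{jk})_{0\leq j<k\leq m}$ comes from a chain of
channels if and only if the losses $d_{jk}=J_{jk}-J_{j,k+1}$ satisfy
\begin{equation*}
0\leq d_{0k}\leq d_{1k}\leq\dots\leq d_{k-1,k},\qquad k=1,\dots,m-1.
\end{equation*}
\end{theorem}

\noindent\emph{Proof.} (i) The purification of the chain lives on $E_0=R$, the
environments $E_1,\dots,E_m$, and the final output, which we call $E_{m+1}$. Let
$h(a,b)$ be the entropy of $E_a\dots E_b$, and zero if $a>b$. Then
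$H(\rho_j)=h(j+1,m+1)=h(0,j)$, and the entropy exchange of the segment from $j$
to $k$ is $h(j+1,k)$. Hence
\begin{equation*}
I_{jk}=h(j+1,m+1)+h(0,k)-h(j+1,k).
\end{equation*}
This also holds for $j=-1$ and for $k=m+1$, since $h(0,m+1)=0$. It follows that
\begin{equation*}
w_{pq}=h(p,q-1)+h(p+1,q)-h(p,q)-h(p+1,q-1),
\end{equation*}
which is nonnegative by \eqref{ssa}.

Conversely, fix $p<q$ and $c\geq0$, and take a state $\sigma$ of entropy $c/2$.
Let $\rho_t=\sigma$ for $p\leq t<q$, with identity channels between these times,
and let the system be one-dimensional at all other times. The mutual information
vanishes when the input or the output is one-dimensional. So $I_{jk}=c$ if
$p\leq j\leq k<q$, and $I_{jk}=0$ otherwise. By \eqref{inv} this chain has
$w_{pq}=c$ and all other $w$ equal to zero. Tensor products of such chains give
every nonnegative array $w$.

(ii) By \eqref{inv}, $d_{jk}=\sum_{p\leq j}w_{p,k+1}$, so the condition is
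necessary. If it holds, put $w_{p,k+1}=d_{pk}-d_{p-1,k}$ for
$0\leq p<k\leq m-1$, where $d_{-1,k}=0$, and set the other $w$ to zero. The chain
given by (i) has the prescribed losses. Its array $J$ thus differs from the
prescribed one by a constant in each row $j$. Increasing $w_{0,m+1}$ by $2t$
raises every row by $t$, while increasing $w_{j,j+1}$ by $2t$ lowers only the
row $j$, by $t$. These operations remove the constants. \hfill$\square$

\medskip
The Markov monogamy conjecture \cite[Conjecture 2]{CCCM} asserts that for times
$j_N<\dots<j_1<k_1<\dots<k_N$ and every permutation $\pi$ of $[N]$,
\begin{equation}\label{mono}
\sum_{a=1}^NJ_{j_ak_a}\geq\sum_{a=1}^NJ_{j_ak_{\pi(a)}}.
\end{equation}
To prove it, replace $J$ by $I$, since the input entropies cancel, and use
\eqref{inv}. The sets $\{a:j_a\geq p\}$ and $\{a:k_a<q\}$ are initial segments
of $[N]$, of sizes $x$ and $y$, say. The coefficient of $w_{pq}$ is $\min(x,y)$
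on the left and at most $\min(x,y)$ on the right, and \eqref{mono} follows. Part
(ii) shows moreover that data processing and the four-state inequality of
\cite{CCCM} imply every other constraint on the coherent informations of a chain.

\medskip
We turn to parallel channels.

\smallskip
\noindent\emph{Proof of Theorem~\ref{main}.} If every $\Psi_i$ is the trace, then
$I_c(\rho_S,\Psi_S\Phi_S)=-H(\rho_S)$ and $\Delta=I$. Thus (b) implies (c). If
$\Phi_i$ is degradable, we can choose $\Psi_i$ so that $\Psi_i\Phi_i$ is
complementary to $\Phi_i$. Passing to the complementary channel changes the sign
of $I_c$, so $\Delta=2J$. It is therefore enough to show that (c) implies (a),
and that (a) implies (b) and (d).

Assume (c). Let $E_i$ and $F_i$ be the environments of $\Phi_i$ and $\Psi_i$,
and consider the purification on $R$ and all the $Q_i,E_i,F_i$. Its partial state
on $Q_SE_SF_S$ is the image of $\rho_S$ under the isometries with indices in $S$.
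Hence
\begin{equation*}
I_c(\rho_S,\Phi_S)=H(Q_SF_S)-H(E_S),\quad
I_c(\rho_S,\Psi_S\Phi_S)=H(Q_S)-H(E_SF_S).
\end{equation*}
For $U\subseteq S$ define
\begin{equation*}
G(U,S)=H(F_U|Q_S)+H(F_U|E_S).
\end{equation*}
Then $G(S,S)=\Delta(S)$ and $G(\emptyset,S)=0$. Also $G\geq0$ by the second
inequality in \eqref{ssa}. If $U\subseteq S\subseteq S'$ and $U'\subseteq S'$,
the first inequality in \eqref{ssa} gives
\begin{align}
G(U\cup U',S')-G(U',S')
&=H(F_{U\setminus U'}|F_{U'}Q_{S'})+H(F_{U\setminus U'}|F_{U'}E_{S'})\nonumber\\
&\leq H(F_{U\setminus U'}|F_{U\cap U'}Q_{S})
      +H(F_{U\setminus U'}|F_{U\cap U'}E_{S})\nonumber\\
&=G(U,S)-G(U\cap U',S).\label{key}
\end{align}
For a submodular cost one obtains an allocation from its increments along a
fixed order \cite{S}. The increments of $G$ may be negative, so we first pass to
the monotone envelope, a standard device for submodular functions:
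\begin{equation*}
\Gamma(T,S)=\min\{G(U,S):T\subseteq U\subseteq S\}.
\end{equation*}
For $i\in S$ set
\begin{equation*}
g_i(S)=\Gamma(S\cap[i],S)-\Gamma(S\cap[i-1],S).
\end{equation*}
These numbers are nonnegative, since $\Gamma$ is nondecreasing in $T$. Their sum
is $\Gamma(S,S)-\Gamma(\emptyset,S)=\Delta(S)$, since $G\geq0$ forces
$\Gamma(\emptyset,S)=0$.

Now let $i\in S\subseteq S'$. Let $U$ attain the minimum in
$\Gamma(S\cap[i],S)$, and let $U'$ attain it in $\Gamma(S'\cap[i-1],S')$. Then
\begin{equation*}
S'\cap[i]\subseteq U\cup U'\subseteq S',\qquad
S\cap[i-1]\subseteq U\cap U'\subseteq S.
\end{equation*}
Therefore, by \eqref{key},
\begin{equation*}
g_i(S')\leq G(U\cup U',S')-G(U',S')\leq G(U,S)-G(U\cap U',S)\leq g_i(S).
\end{equation*}
This proves (a).

For the converse we need generators of $\mathcal K_n$. Call a nonempty family
$\mathcal D$ of subsets of $[n]$ \emph{rooted at} $i$ if all its members contain
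$i$, and if $i\in S\subseteq S'\in\mathcal D$ implies $S\in\mathcal D$. Its
indicator function $u_{\mathcal D}$ belongs to $\mathcal K_n$: take
$g_i=u_{\mathcal D}$ and the other $g_j=0$. On the other hand, let
$v_1<v_2<\cdots$ be the positive values of a function $g_i$ in \eqref{cone}, and
let $v_0=0$. The families $\mathcal D_t=\{S\ni i:g_i(S)\geq v_t\}$ are rooted at
$i$, and $g_i=\sum_t(v_t-v_{t-1})u_{\mathcal D_t}$ on sets containing $i$. So the
functions $u_{\mathcal D}$ generate $\mathcal K_n$, as in Sprumont's
decomposition into simple games \cite{S}. Both $I$ and $J$ add when we tensor two
configurations index by index, and degradability is preserved. It remains to
realize $c\,u_{\mathcal D}$ for each $c>0$ and each $\mathcal D$ rooted at $i$.

Take a random variable $X$ with values in $\mathbb Z_d$ and finite random
variables $Y_j$, $j\neq i$. Write $Y_S=(Y_j)_{j\in S\setminus\{i\}}$. Let $\rho$
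be the diagonal state given by their joint distribution $P$, with $X$ stored in
$A_i$ and $Y_j$ in $A_j$. We claim that the function
\begin{equation}\label{gadget}
f(S)=\begin{cases}H(X|Y_S),& i\in S,\\ 0,& i\notin S,\end{cases}
\end{equation}
has both properties (b) and (d).

For (b), let $\Phi_i$ be the measurement in the Fourier basis $\{e_z\}$, with
Kraus operators $|e_z\rangle\langle e_z|$. For $j\neq i$ let $\Phi_j$ be the
trace, with Kraus operators $\langle y_j|$. If $i\notin S$, the output is
one-dimensional and $I(S)=0$. If $i\in S$, then
$|\langle e_z|x\rangle|^2=1/d$ shows that the output is maximally mixed and that
the state of the environment is diagonal with entries $P(y_S)/d$. Hence
\begin{equation*}
I(S)=H(X,Y_S)+\log d-\bigl(\log d+H(Y_S)\bigr)=H(X|Y_S).
\end{equation*}

For (d), let $\Phi_i$ be the identity. For $j\neq i$ let $\Phi_j$ be the complete
dephasing with Kraus operators $|y_j\rangle\langle y_j|$, which is its own
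complement. All these channels are degradable. The output is $\rho_S$ and the
entropy exchange is $H(Y_S)$, so $J=f$.

We now choose the variables by the secret sharing scheme of \cite{ISN}. Let
$H(X)=c$, taking $d$ large enough. Given $X$, let $(Z_M)_{M\in\mathcal D}$ be
uniformly distributed among the tuples in $\mathbb Z_d$ with sum $X$. Let $Y_j$
be the list of those $Z_M$ for which $j\notin M$. If $S\in\mathcal D$, then $Y_S$
omits $Z_S$ and so is independent of $X$. If $i\in S\notin\mathcal D$, then every
$M\in\mathcal D$ misses an element of $S\setminus\{i\}$. In that case $Y_S$
contains all the $Z_M$ and determines $X$. Thus \eqref{gadget} equals
$c\,u_{\mathcal D}$. \hfill$\square$

\medskip
Each $u_{\mathcal D}$ spans an extreme ray. Indeed, suppose it is a positive
combination of functions $u_{\mathcal D'}$. Every $\mathcal D'$ is contained in
$\mathcal D$, so it has the same root $i$. Evaluation at $\{i\}$ shows that the
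coefficients sum to one, and this forces $\mathcal D'=\mathcal D$. For $n=2,3,4$
there are $4$, $15$ and $76$ extreme rays. The family consisting of $\{2\}$ alone
gives $I(2)=1$ and $I(12)=I(23)=I(123)=0$, which violates both monotonicity and
submodularity.

Let us now read off the inequalities. Since $\mathcal K_n$ is a rational
polyhedral cone, every valid linear inequality is a nonnegative combination of
valid ones with integer coefficients. These have the form
\begin{equation}\label{ineq}
\sum_{\alpha=1}^aI(S_\alpha)\leq\sum_{\beta=1}^bI(T_\beta),
\end{equation}
where sets may be repeated. The dual description for games is studied in
\cite{NR}. Here it takes the following form.

\begin{corollary}\label{match}
The following are equivalent:

{\rm(i)} inequality \eqref{ineq} holds for all states and channels;

{\rm(ii)} it holds for all states of $n$ qubits and all qubit channels;

{\rm(iii)} for each $i\in[n]$ there is an injection $\varphi_i$ from
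$\{\alpha:i\in S_\alpha\}$ to $\{\beta:i\in T_\beta\}$ such that
$T_{\varphi_i(\alpha)}\subseteq S_\alpha$.

The same is true for $\Delta$, and for $J$ when the channels are degradable.
\end{corollary}

\noindent\emph{Proof.} If (iii) holds, sum the inequalities
$g_i(S_\alpha)\leq g_i(T_{\varphi_i(\alpha)})$ and use $g_i\geq0$ for the
unmatched terms. This gives (i), which contains (ii).

Suppose that (iii) fails for some $i$. By Hall's marriage theorem there is a set
$\mathcal A\subseteq\{\alpha:i\in S_\alpha\}$ such that the rooted family
\begin{equation*}
\mathcal D=\{T: i\in T\subseteq S_\alpha\text{ for some }\alpha\in\mathcal A\}
\end{equation*}
contains $T_\beta$ for fewer than $|\mathcal A|$ indices $\beta$. Then
$u_{\mathcal D}$ violates \eqref{ineq}. We approximate its ray by \eqref{gadget}
with binary variables.

Let $X=1$ with probability $\varepsilon$, and in this case let all $Y_j=1$. If
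$X=0$, choose $M\in\mathcal D$ uniformly and let $Y_j=1$ exactly when $j\in M$.
For $i\in S\notin\mathcal D$, all entries of $Y_S$ equal $1$ if and only if
$X=1$, so $H(X|Y_S)=0$. For $S\in\mathcal D$, only the event that all entries
equal $1$ leaves $X$ uncertain. Its probability $t$ is at least
$1/|\mathcal D|$. Writing $h_2$ for the binary entropy, we get
\begin{equation*}
H(X|Y_S)=t\,h_2(\varepsilon/t)=\varepsilon\log(1/\varepsilon)+O(\varepsilon).
\end{equation*}
So \eqref{gadget}, divided by $\varepsilon\log(1/\varepsilon)$, tends to
$u_{\mathcal D}$, and it violates \eqref{ineq} for small $\varepsilon$. All the
inputs are qubits. Replacing each trace by the reset to a fixed pure qubit state
changes no entropy and makes all the outputs qubits too. This applies equally to
$I$, $\Delta$ and $J$. \hfill$\square$

\medskip
The criterion gives \eqref{four} by inspection. It also gives the Shearer
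inequalities $s\,I(S)\leq\sum_\beta I(T_\beta)$, where the sets
$T_\beta\subseteq S$ cover each point of $S$ at least $s$ times.

The gain over the Shearer inequalities is unbounded, as the averaging argument of
\cite{IMM} shows. Divide $n=r^2$ channels into $r$ columns of size $r$. Let $T$
contain one uniformly random element of each column, chosen independently, and
let $C$ be an independent uniformly random column. Then
\begin{equation}\label{grid}
\mathbb E\,I(T\cup C)\leq\Bigl(2-\frac1r\Bigr)\mathbb E\,I(T).
\end{equation}
To see this, for $i\in C$ let $T^i$ be $T$ with its element in $C$ replaced by
$i$. By \eqref{cone},
\begin{equation*}
I(T\cup C)\leq\sum_{i\in C}g_i(T^i)+\sum_{i\in T\setminus C}g_i(T),
\end{equation*}
and the two sums have expectations $\mathbb E\,I(T)$ and
$(1-1/r)\,\mathbb E\,I(T)$. Equality holds in \eqref{grid} for $I(S)=|S|$. In
contrast, the function $f(S)=\max_C|S\cap C|$ is nonnegative and satisfies all
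the Shearer inequalities, while $f(T\cup C)=r$ and $f(T)=1$. Those inequalities
therefore cannot give a constant below $\sqrt n$ in \eqref{grid}. With the
columns $\{1,3\}$ and $\{2,4\}$ the same $f$ violates \eqref{four}.

Data processing and subadditivity can also be settled jointly. Let each $A_i$
pass through its own chain of $m$ channels. Denote by $I_k(S)$ the mutual
information of $\rho_S$ and the first $k$ steps of the chains with indices in
$S$, and put $I_{m+1}=0$.

\begin{corollary}
Set functions $I_1,\dots,I_m$ arise in this way if and only if
$I_k-I_{k+1}\in\mathcal K_n$ for $k=1,\dots,m$.
\end{corollary}

\noindent\emph{Proof.} Each difference is a function of type (b) or (c) in
Theorem~\ref{main}, so the condition is necessary. Conversely, realize
$f_k=I_k-I_{k+1}$ as in (b) and use these channels as the first step. Continue
with identity channels through step $k$, and discard everything afterwards. This
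configuration has mutual information $f_k$ after each of the steps $1,\dots,k$,
and zero later. The tensor product of the $m$ configurations has mutual
information $\sum_{k\geq l}f_k=I_l$ after step $l$. \hfill$\square$

\medskip
We close with three general remarks. First, the description of $I$ holds for
separable Hilbert spaces, provided every $I(\{i\})$ is finite. In this setting
$I(\rho,\Phi)$ is defined as the mutual information
$I(X:Y)=D(\sigma_{XY}\Vert\sigma_X\otimes\sigma_Y)$ between the output and the
reference \cite{HS}, where $D$ is the relative entropy. In the purification
$\psi$ on $RB_1E_1\dots B_nE_n$ we have $I(S)=I(X:Y)$ with $X=B_S$ and
$Y=RB_{S^c}E_{S^c}$.

Let $P_\nu$ be tensor products of finite-rank projections on these $2n+1$
systems, increasing to the identity. Put $p_\nu=\Vert P_\nu\psi\Vert^2$ and
$\psi_\nu=P_\nu\psi/\sqrt{p_\nu}$. The values $I^\nu(S)$ of $I(X:Y)$ in the state
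$\psi_\nu$ are the mutual informations of the finite-dimensional partial traces
$B_iE_i\to B_i$, so $I^\nu\in\mathcal K_n$. Lower semicontinuity of $D$ gives
$\liminf I^\nu(S)\geq I(S)$. For the opposite bound, pinch $X$ and $Y$
separately, each by its factor of $P_\nu$ and the complementary projection. This
turns $\psi_{XY}$ into a state $\omega$ with mutual information at most $I(S)$
and with $\omega\geq p_\nu(\psi_\nu)_{XY}$. Apply the inequality \cite{OP}
\begin{equation*}
D(p\sigma+(1-p)\tau\Vert\eta)\geq pD(\sigma\Vert\eta)+(1-p)D(\tau\Vert\eta)-h_2(p)
\end{equation*}
with $\sigma=(\psi_\nu)_{XY}$ and $\eta=\omega_X\otimes\omega_Y$. Since
$D(\sigma\Vert\eta)\geq I^\nu(S)$, it yields
$I(S)\geq p_\nu I^\nu(S)-h_2(p_\nu)$. Thus $I^\nu\to I$. The limit is finite by
subadditivity, and it lies in the closed cone $\mathcal K_n$.

Second, the classical problem has no such finite answer. For classical channels
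$X_i\to Y_i$ one has $I(S)=H(Y_S)-\sum_{i\in S}H(Y_i|X_i)$, and
$H(Y_i|X_i)\leq H(Y_i|Y_{[n]\setminus\{i\}})$. By \cite{MC}, subtracting
$\sum_{i\in S}H(Y_i|Y_{[n]\setminus\{i\}})$ from $H(Y_S)$ leaves a point in the
closure of the Shannon entropy region. That closure is a convex cone containing
the nonnegative additive functions, so it contains $I$. Noiseless channels give
the whole entropy region. The classical cone is therefore this closure, which is
not polyhedral for $n\geq4$ \cite{M}. Yet the states in our constructions are
classical. Allowing measurements in a conjugate basis is enough to enlarge the
classical cone to the polyhedral cone $\mathcal K_n$.

Finally, Theorem~\ref{main} describes $I$, $\Delta$ and $J$ one at a time. A joint
description of $I$ and $J$ for arbitrary channels would include that of
$I(S)-J(S)=H(\rho_S)$, which is the general problem of inequalities for the von
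Neumann entropy. We also leave open the case of parallel chains in which both the
set $S$ and the starting time vary.

\end{document}
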